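\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem*{thma}{Theorem A}
\numberwithin{equation}{section}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\supp}{supp}
\newcommand{\R}{\mathbb{R}}
\newcommand{\RP}{{\mathbb{R}^N_+}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title[Extremals without boundary conditions]{Extremal functions for critical Sobolev inequalities of arbitrary order without boundary conditions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the best constant for the embedding of $H^m(\Omega)$ into $L^{2N/(N-2m)}(\Omega)$ is attained for every order $m$, every dimension $N>2m$ and every smooth bounded domain $\Omega\subset\R^N$. The same holds for the Sobolev--Poincar\'e inequality of order $m$. The optimizers in the half-space are unknown when $m\ge2$. The proof rests on an identity which gives the sign of the mean curvature term in the Rayleigh quotient for an arbitrary concentrating profile.
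\end{abstract}

\maketitle

\section{Introduction}

Let $m\ge1$ and $N>2m$ be integers, and set $2^*=2N/(N-2m)$. The Sobolev inequality of order $m$ reads
\begin{equation}\label{Sob}
S\|u\|^2_{L^{2^*}(\R^N)}\le\int_{\R^N}|D^mu|^2\,dx,\qquad |D^mu|^2=\sum_{i_1,\dots,i_m=1}^N(\partial_{i_1}\cdots\partial_{i_m}u)^2 .
\end{equation}
Its best constant $S$ is attained by the bubble $W(x)=(1+|x|^2)^{-(N-2m)/2}$. This is due to Aubin \cite{Au} and Talenti \cite{Ta} for $m=1$ and to Lieb \cite{Li} in general.

On a bounded domain $\Omega$ the corresponding embedding is not compact, and whether extremal functions exist depends on the boundary conditions. Under Dirichlet or Navier conditions the best constant is still $S$ and is never attained, see \cite{vdV,GGS}. Brezis and Nirenberg \cite{BN} showed that a negative lower order term may restore existence.

We consider the embedding in its original form, with no boundary condition at all. Throughout, $\Omega\subset\R^N$ is a bounded connected open set with smooth boundary. Given $\alpha_0>0$ and $\alpha_1,\dots,\alpha_{m-1}\ge0$, let
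\[
J(u)=\int_\Omega\Big(|D^mu|^2+\sum_{j=0}^{m-1}\alpha_j|D^ju|^2\Big)dx,\qquad
\Sigma(\Omega)=\inf_{u\in H^m(\Omega)\setminus\{0\}}\frac{J(u)}{\|u\|^2_{L^{2^*}(\Omega)}} .
\]
When all the $\alpha_j$ equal one, $\Sigma(\Omega)^{-1/2}$ is the norm of the embedding $H^m(\Omega)\subset L^{2^*}(\Omega)$. The problem is to decide whether $\Sigma(\Omega)$ is attained. At first order it was solved by Adimurthi and Mancini \cite{AM} and by Wang \cite{Wa}.

\begin{thma}
Let $m=1$ and $N\ge3$. For every $\alpha_0>0$, one has $\Sigma(\Omega)<2^{-2/N}S$, and $\Sigma(\Omega)$ is attained.
\end{thma}

The proof concentrates one half of a bubble at a boundary point of positive mean curvature. The same mechanism gives extremals for the first order Sobolev--Poincar\'e inequality, see Gir\~ao and Weth \cite{GW}, Demyanov and Nazarov \cite{DN} and the survey \cite{NKP}. It also gives solutions of the pure Neumann problem for $N\ge4$, see Comte and Knaap \cite{CK}.

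At second order, Berchio and Gazzola \cite{BG} studied best constants on several subspaces of $H^2(\Omega)$. The closest work to ours is that of Bonheure, Cheikh Ali and Nascimento \cite{BCN}. They proved the analogue of Theorem A for $\int_\Omega(|\Delta u|^2+|\nabla u|^2+\alpha u^2)$ on the subspace $\{u\in H^2(\Omega):\partial_\nu u=0\}$. Their idea is to transplant the bubble through a chart which follows the normals to $\partial\Omega$, and to read off the curvature from the expansion of the energy in that chart. Pistoia, Schiera and Tavares \cite{PST} treated Lane--Emden systems on similar spaces. In \cite{BCN,PST} the Neumann condition is built into the space. Functions on a half-space can therefore be reflected, and the optimal profile is one half of the optimal profile in $\R^N$.

To our knowledge, the problem on the whole of $H^m(\Omega)$ has remained open for every $m\ge2$, even for balls. Even reflection does not preserve $H^m$, and the relevant threshold
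\[
S_+=\inf\Big\{\int_\RP|D^mu|^2\,dy:\ u\in C_c^\infty(\overline{\RP}),\ \int_\RP|u|^{2^*}dy=1\Big\},\qquad \RP=\{y_N>0\},
\]
is a new constant. We shall see that $S_+<2^{-2m/N}S$ for $m\ge2$, so that half bubbles have too much energy. We do not know whether the optimizers for $S_+$ are positive, symmetric or unique. Our main result solves the problem without this information.

\begin{theorem}\label{thm1}
Let $m\ge1$ and $N>2m$. For all $\alpha_0>0$ and $\alpha_1,\dots,\alpha_{m-1}\ge0$,
\[
\Sigma(\Omega)<S_+ .
\]
Minimizing sequences normalized in $L^{2^*}(\Omega)$ are relatively compact in $H^m(\Omega)$. In particular, $\Sigma(\Omega)$ is attained. If $\alpha_0\ge S_+|\Omega|^{-2m/N}$, no minimizer is constant.
\end{theorem}

A multiple of a minimizer is a weak solution of $(-\Delta)^mu+\sum_{j<m}\alpha_j(-\Delta)^ju=|u|^{2^*-2}u$ with the $m$ natural boundary conditions. For $m=2$ this is the free plate problem
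\[
\begin{cases}
\Delta^2u-\alpha_1\Delta u+\alpha_0u=|u|^{\frac{8}{N-4}}u&\text{in }\Omega,\\
D^2u(\nu,\nu)=0,\quad \partial_\nu\Delta u+\dv_{\partial\Omega}\big((D^2u\,\nu)_{\rm tan}\big)=\alpha_1\partial_\nu u&\text{on }\partial\Omega .
\end{cases}
\]

We follow the scheme of \cite{BCN} and use their chart, with a reparametrization of the normal variable. Since the profile is unknown, no integral can be evaluated. Instead we multiply the transplanted function by a power of the Jacobian, and we average the energy over permutations of the principal directions. The averaged chart is conformal to first order. The first variation of $\int|D^mv|^2$ then reduces to a boundary integral, and this integral has a sign for \emph{every} $v$, see \eqref{key}. For $m=1$ the identity expresses the conformal invariance of Escobar's energy \cite{Es}. In dimension $N=2m+1$ the gain and the errors may have the same order, and we separate them by a unique continuation argument.

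Unknown half-space optimizers were used earlier as test functions by Ghoussoub and Robert \cite{GR} for Hardy--Sobolev inequalities, and by Frank, Jin and Xiong \cite{FJX} for fractional inequalities near a flat piece of boundary. Half-space problems of fractional order without boundary constraint are studied in \cite{MN,DDPV}.

The role of $S_+$ comes from the following inequality. It extends those of Cherrier \cite{Ch} and of \cite[Lemma 1]{BCN}, and is proved in the same way. We write $\|u\|^2_{H^{m-1}}=\sum_{j<m}\|D^ju\|^2_{L^2}$.

\begin{lemma}\label{cherrier}
For every $\delta>0$ there is $B(\delta)>0$ such that, for all $u\in H^m(\Omega)$,
\begin{equation}\label{ch}
\|u\|^2_{L^{2^*}(\Omega)}\le\Big(\frac1{S_+}+\delta\Big)\|D^mu\|^2_{L^2(\Omega)}+B(\delta)\|u\|^2_{H^{m-1}(\Omega)} .
\end{equation}
\end{lemma}

By Theorem \ref{thm1}, there is no smooth bounded domain on which \eqref{ch} holds with $\delta=0$.

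Our second result concerns the homogeneous inequalities. Let $\cP$ be the space of polynomials of degree at most $m-1$, and let $\Pi$ be the orthogonal projection of $L^2(\Omega)$ onto $\cP$. Set
\[
\Sigma_1(\Omega)=\inf_{u\in H^m(\Omega)\setminus\cP}\frac{\|D^mu\|^2_{L^2(\Omega)}}{\|u-\Pi u\|^2_{L^{2^*}(\Omega)}},\qquad
\Sigma_2(\Omega)=\inf_{u\in H^m(\Omega)\setminus\cP}\frac{\|D^mu\|^2_{L^2(\Omega)}}{\min_{P\in\cP}\|u-P\|^2_{L^{2^*}(\Omega)}} .
\]

\begin{theorem}\label{thm2}
Let $m\ge1$ and $N>2m$. Then $\Sigma_1(\Omega)<S_+$ and $\Sigma_1(\Omega)$ is attained. If $N\ge2m+2$, the same is true of $\Sigma_2(\Omega)$, and the equation $(-\Delta)^mu=|u|^{2^*-2}u$ in $\Omega$ has a nontrivial weak solution satisfying the natural boundary conditions.
\end{theorem}

For $m=1$ these are the results of \cite{GW} and \cite{CK}. One may ask whether Theorem \ref{thm1} extends to $W^{m,p}(\Omega)$ with $m\ge2$ and $p\ne2$, or to norms which are not invariant under rotations. Our identity does not apply there. We also make no claim about $\Sigma_2(\Omega)$ when $N=2m+1$.

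Section \ref{s2} collects notation and standard estimates. In Section \ref{s3} we study the half-space problem and show that the strict inequalities imply compactness. Section \ref{s4} contains the curvature identity and the proof of Theorem \ref{thm1}. Lemma \ref{cherrier} is proved in Section \ref{s5}, and Theorem \ref{thm2} in Section \ref{s6}.

\section{Preliminaries}\label{s2}

We write $y=(y',y_N)$, $B_R^+=B_R\cap\RP$, and
\[
\gamma=\frac{N-2m}2=\frac N{2^*}\ge\frac12,\qquad q=\frac{2^*}{2^*-1}\in(1,2),\qquad s=\frac{2N}{N-2m+2}\in[2,N).
\]
The Sobolev conjugate of $s$ is $2^*$. A prime on $\nabla$, $\Delta$ or $\dv$ refers to the variables $y'$. Integrals and norms in the variable $y$ are taken over $\RP$ unless another set is indicated.

Let $\cD$ and $\cD_+$ be the completions of $C_c^\infty(\R^N)$ and $C_c^\infty(\overline\RP)$ for the norm $\|D^mu\|_2$. Higher order reflection gives a bounded extension operator $E:\cD_+\to\cD$, so $\cD_+$ consists of the restrictions of the elements of $\cD$. Define
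\[
h_u(y)=\sum_{j=0}^m|y|^{2j-2m}|D^ju(y)|^2,\qquad e_u(R)=\int_{\RP\setminus B_R}h_u\,dy .
\]
Since $N>2m$, the inequalities of Sobolev and Hardy, applied to $Eu$, give
\begin{equation}\label{hardy}
\|u\|_{2^*}^2+\|\nabla u\|_s^2+\int h_u\,dy\le C\|D^mu\|_2^2\qquad\text{for all }u\in\cD_+ .
\end{equation}
In particular $S_+>0$. The dilation $u\mapsto u_\lambda=\lambda^\gamma u(\lambda\,\cdot)$ preserves $\|u\|_{2^*}$ and $\|D^mu\|_2$, and $e_{u_\lambda}(R)=e_u(\lambda R)$.

Fix $\eta\in C_c^\infty(B_2)$ with $0\le\eta\le1$ and $\eta=1$ on $B_1$, and put $\eta_R=\eta(\cdot/R)$. By the Leibniz rule, and by \eqref{hardy} applied to $(1-\eta_R)u$,
\begin{equation}\label{cut}
h_{\eta_Ru}\le Ch_u,\qquad \|u\|^2_{L^{2^*}(\RP\setminus B_{2R})}\le Ce_u(R),
\end{equation}
with $C$ independent of $R$ and of $u\in\cD_+$.

Next we recall two local estimates. Let $\mathcal O\subset\R^N$ be a ball or an annulus centered at the origin. Let $g\in L^q(\mathcal O\cap\RP)$, and suppose that $z\in H^m(\mathcal O\cap\RP)$ satisfies
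\[
\int D^mz\cdot D^m\phi\,dy=\int g\phi\,dy\qquad\text{for all }\phi\in C_c^\infty(\mathcal O).
\]
The functions $\phi$ need not vanish on $\partial\RP$. Take $\chi\in C_c^\infty(\mathcal O)$ with $0\le\chi\le1$, and test with $\chi^{2m}z$. As $|D^k\chi^{2m}|\le C\chi^m$ for $k\le m$, we get the Caccioppoli inequality
\begin{equation}\label{cacc}
\int\chi^{2m}|D^mz|^2dy\le2\int\chi^{2m}|gz|\,dy+C(\chi)\sum_{j<m}\int_{\RP\cap\,\supp\chi}|D^jz|^2dy .
\end{equation}
If $g=0$ and $\mathcal O=B_1$, we apply \eqref{cacc} repeatedly to tangential difference quotients. This bounds every tangential derivative of $z$ in $H^m(B^+_{3/4})$. The Sobolev embeddings in $y'$ and in $y_N$ then yield
\begin{equation}\label{sup}
\|z\|_{L^\infty(B^+_{1/2})}\le C\|z\|_{H^m(B_1^+)} .
\end{equation}

Finally we use two known results. The first is due to Solimini \cite{So}: if $(u_k)$ is bounded in $\cD^{1,s}(\R^N)$ and does not tend to zero in $L^{2^*}(\R^N)$, then there are $\lambda_k>0$ and $y_k\in\R^N$ such that a subsequence of $\lambda_k^\gamma u_k(y_k+\lambda_k\,\cdot)$ has a nonzero weak limit. The second is the Brezis--Lieb lemma \cite{BL}: if $(u_k)$ is bounded in $L^{2^*}$ and $u_k\to u$ a.e., then $\|u_k\|_{2^*}^{2^*}=\|u\|_{2^*}^{2^*}+\|u_k-u\|_{2^*}^{2^*}+o(1)$.

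\section{A relation between $S_+$ and $S$}\label{s3}

\begin{lemma}\label{half}
One has $S_+\le2^{-2m/N}S$, with strict inequality if $m\ge2$. Moreover, $S_+$ is attained in $\cD_+$.
\end{lemma}

\begin{proof}
\emph{Step one: Comparison with the bubble.} Since $W$ and $|D^mW|$ are radial, the quotient of $W|_\RP$ equals $2^{-2m/N}S$. Suppose that $m\ge2$ and that $W|_\RP$ is a minimizer. For $\phi\in C_c^\infty(\R^N)$ we have
\[
\int D^mW\cdot D^m\phi\,dy=\sum_{j=0}^m\binom mj\int(-\Delta')^j\partial_N^{m-j}W\;\partial_N^{m-j}\phi\,dy .
\]
Take $\phi$ with $\partial_N^i\phi=0$ on $\partial\RP$ for $0\le i\le m-3$, and integrate by parts in $y_N$. The Euler--Lagrange equation then forces
\[
\partial_N^mW=0\quad\text{and}\quad\partial_N^{m+1}W+m\Delta'\partial_N^{m-1}W=0\qquad\text{on }\partial\RP .
\]
Near the origin $W=\sum_kc_k|y|^{2k}$, with all $c_k\ne0$. If $m=2k$, the first expression equals $(2k)!\,c_k$ at the origin. If $m=2k-1$, the second equals $[(2k)!+2mk(N-1)(2k-2)!]\,c_k$ there. Both cases are contradictory.

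\emph{Step two: Existence of a minimizer.} Let $(u_k)$ be a minimizing sequence with $\|u_k\|_{2^*}=1$. By \eqref{hardy}, the even reflections $\tilde u_k$ are bounded in $\cD^{1,s}(\R^N)$. We apply Solimini's theorem, and we use dilations, tangential translations and evenness. We may thus assume that $\tilde u_k(\cdot+t_ke_N)$ has a nonzero weak limit, where either $t_k\equiv0$ or $t_k\to+\infty$. Put $H_k=\{y_N>-t_k\}$, and let $H=\RP$ in the first case and $H=\R^N$ in the second.

Along a subsequence, $w_k=(Eu_k)(\cdot+t_ke_N)$ converges weakly in $\cD$ and a.e.\ to some $w$, and $a=\int_H|w|^{2^*}$ lies in $(0,1]$. Weak convergence and the Brezis--Lieb lemma give
\[
S_+=\int_H|D^mw|^2+\int_{H_k}|D^m(w_k-w)|^2+o(1),\qquad\int_{H_k}|w_k-w|^{2^*}=1-a+o(1).
\]
Hence $S_+\ge\int_H|D^mw|^2+S_+(1-a)^{2/2^*}$. Now $a^{2/2^*}+(1-a)^{2/2^*}\ge1$, strictly if $a<1$. As $S>S_+$, the case $H=\R^N$ is impossible. So $H=\RP$, $a=1$, and $w|_\RP$ is a minimizer.
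\end{proof}

From now on $U\in\cD_+$ is a fixed minimizer with $\|U\|_{2^*}=1$. It satisfies
\begin{equation}\label{EL}
\int D^mU\cdot D^m\phi\,dy=\int f\phi\,dy\quad\text{for all }\phi\in\cD_+,\qquad f=S_+|U|^{2^*-2}U .
\end{equation}

\begin{lemma}\label{decay}
One has $f\in L^1(\RP)$, and $e_U(R)\le C(1+R)^{-2\gamma}$ for all $R>0$.
\end{lemma}

\begin{proof}
\emph{Step one: A linear estimate.} For $g\in L^q(\RP)$, let $Gg\in\cD_+$ be the solution of \eqref{EL} with $g$ in place of $f$. By \eqref{hardy}, $e_{Gg}(0)\le C\|g\|_q^2$. We claim that
\begin{equation}\label{lin}
e_{Gg}(R)\le CR^{-2\gamma}\|g\|_1^2\qquad\text{if $g=0$ outside $B_{R/2}$.}
\end{equation}
By dilation we may take $R=1$. Let $w=Gg$, and define $z\in\cD_+$ by
\[
\int D^mz\cdot D^m\phi\,dy=\sum_{j=0}^m\int_{\RP\setminus B_1}|y|^{2j-2m}D^jw\cdot D^j\phi\,dy\qquad\text{for all }\phi\in\cD_+ .
\]
By \eqref{hardy}, $\|z\|_{H^m(B_1^+)}\le C\|D^mz\|_2\le Ce_w(1)^{1/2}$. The right-hand side of the equation vanishes for $\phi\in C_c^\infty(B_1)$, so \eqref{sup} applies. Choosing $\phi=w$, we obtain
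\[
e_w(1)=\int gz\,dy\le C\|g\|_1e_w(1)^{1/2},
\]
which is \eqref{lin}.

\emph{Step two: Iteration.} For $i\ge0$ set
\[
\tau_i=\|U\|_{L^{2^*}(\RP\setminus B_{2^i})},\qquad a_i=2^{i\gamma}\tau_i,\qquad\delta_i=\tau_i^{2^*-2},\qquad b_i=1+\sum_{j\le i}\delta_ja_j .
\]
H\"older's inequality on dyadic annuli gives $\|f\|_{L^1(B^+_{2^i})}\le Cb_i$. Split $f$ into its parts inside and outside $B_{2^i}$. Since $U=Gf$, it follows from \eqref{cut} and \eqref{lin} that
\[
a_{i+2}\le C2^{i\gamma}e_U(2^{i+1})^{1/2}\le C\|f\|_{L^1(B^+_{2^i})}+C2^{i\gamma}\tau_i^{2^*-1}\le Cb_i .
\]
As $(b_i)$ is nondecreasing, we get $b_i=b_{i-1}+\delta_ia_i\le(1+C\delta_i)b_{i-1}$ for $i\ge2$. Because $\delta_i\to0$, this gives $b_i=O(2^{i\gamma/2})$, and hence $\tau_i=O(2^{-i\gamma/2})$. Then $\sum\delta_i<\infty$, and the same recursion shows that $(b_i)$ is bounded. Both assertions follow.
\end{proof}

The gain due to the curvature will be measured by
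\[
I=\int_{\partial\RP}|D^{m-1}U|^2\,dy'\in[0,\infty],
\]
and the errors by $e_U$. The next lemma relates the two.

\begin{lemma}\label{trace}
One has $I>0$. If $I<\infty$, then $R\,e_U(R)\to0$ as $R\to\infty$.
\end{lemma}

\begin{proof}
\emph{Step one: Vanishing traces.} Let $w\in H^m_{\rm loc}(\overline\RP\setminus\{0\})$ satisfy $e_w(1)<\infty$, and suppose that $D^{m-1}w$ has zero trace on $\partial\RP\setminus\{0\}$. We claim that $D^jw$ has zero trace for every $j\le m-1$.

If the trace of $D^{j+1}w$ vanishes, then that of $D^jw$ is a constant $c$, because $\R^{N-1}\setminus\{0\}$ is connected. The trace inequality on $B_{2R}^+\setminus B_R$ gives $|c|^2R^{N-1}\le CR^{2m-2j-1}e_w(R)$. Since $N>2m$, letting $R\to\infty$ yields $c=0$. The claim follows by descending induction.

\emph{Step two: Positivity of $I$.} If $I=0$, then by Step one the extension of $U$ by zero belongs to $H^m_{\rm loc}(\R^N)$. We insert $\eta_RU$ in \eqref{Sob} and let $R\to\infty$, using \eqref{cut}. This gives $S\le S_+$, which contradicts Lemma \ref{half}.

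\emph{Step three: Improved decay.} For $N\ge2m+2$ the last assertion follows from Lemma \ref{decay}. Let $N=2m+1$, so that $\gamma=1/2$, and assume $I<\infty$. Take any sequence $R_k\to\infty$ and set $w_k(y)=R_kU(R_ky)$. Then $w_k$ solves \eqref{EL} with right-hand side $g_k(y)=R_k^Nf(R_ky)$. For each $t>0$, scaling, \eqref{cut} and Lemma \ref{decay} give
\begin{gather*}
e_{w_k}(t)=R_ke_U(R_kt)\le C/t,\qquad\|g_k\|_{L^q(\RP\setminus B_t)}\le C(t)R_k^{-\gamma(2^*-2)}\to0,\\
\int_{\partial\RP\setminus B_t}|D^{m-1}w_k|^2dy'=\int_{\partial\RP\setminus B_{R_kt}}|D^{m-1}U|^2dy'\to0 .
\end{gather*}
A subsequence of $(w_k)$ converges to some $w$, weakly in $H^m$ and strongly in $H^{m-1}$, on every half annulus centered at the origin. The limit satisfies the hypotheses of Step one, and $\int D^mw\cdot D^m\phi=0$ for all $\phi\in C_c^\infty(\R^N\setminus\{0\})$.

The extension of $w$ by zero therefore lies in $H^m_{\rm loc}(\R^N\setminus\{0\})$ and solves $\Delta^mw=0$ in $\R^N\setminus\{0\}$. It is real analytic there and vanishes on a half-space, so $w=0$. By \eqref{cacc}, $w_k\to0$ strongly in $H^m$ on every half annulus. Thus
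\[
\limsup_{k\to\infty}e_{w_k}(1)\le\limsup_{k\to\infty}e_{w_k}(t)\le C/t\qquad\text{for all }t>1 .
\]
So $R_ke_U(R_k)\to0$ along a subsequence. As $(R_k)$ was arbitrary, the proof is complete.
\end{proof}

We end this section with the usual compactness criterion. It relies on Lemma \ref{cherrier}, whose proof in Section \ref{s5} does not use it.

\begin{lemma}\label{compact}
Let $\Sigma_*$ be one of $\Sigma(\Omega)$, $\Sigma_1(\Omega)$, $\Sigma_2(\Omega)$, and write the corresponding quotient as $Q(u)/n(u)^2$. Assume that $\Sigma_*<S_+$. Let $(u_k)$ be a minimizing sequence with $n(u_k)=1$, and with $\Pi u_k=0$ in the last two cases. Then a subsequence converges in $H^m(\Omega)$ to a minimizer.
\end{lemma}

\begin{proof}
The sequence is bounded in $H^m(\Omega)$, by interpolation in the first case and by Poincar\'e's inequality in the others. We may assume that $u_k\to u$ weakly in $H^m(\Omega)$, strongly in $H^{m-1}(\Omega)$ and a.e., and that the limits
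\[
b=\lim\|u_k-u\|_{L^{2^*}(\Omega)},\qquad d=\lim\|D^m(u_k-u)\|^2_{L^2(\Omega)}
\]
exist. Then $\Sigma_*=Q(u)+d$, and $S_+b^2\le d$ by Lemma \ref{cherrier}.

There is $P\in\cP$ with $n(u)=\|u-P\|_{2^*}$ and $n(u_k)\le\|u_k-P\|_{2^*}$; in the first two cases $P=0$. The Brezis--Lieb lemma gives $1\le n(u)^{2^*}+b^{2^*}$, and so $1\le n(u)^2+b^2$. Therefore
\[
\Sigma_*\ge\Sigma_*n(u)^2+d\ge\Sigma_*(1-b^2)+d\ge\Sigma_*+\Big(1-\frac{\Sigma_*}{S_+}\Big)d .
\]
Hence $d=0$, and the convergence is strong.
\end{proof}

\section{Asymptotic estimates}\label{s4}

Take any point of $\partial\Omega$. After a rigid motion it is the origin, and near it $\Omega=\{x_N>\rho(x')\}$, where $\rho$ is smooth and
\[
\rho(x')=\sum_{j=1}^{N-1}\kappa_jx_j^2+O(|x'|^3).\qquad\text{We set}\quad\kappa=\frac1{N-1}\sum_{j=1}^{N-1}\kappa_j .
\]
Thus $2\kappa$ is the mean curvature. With the outer normal $\nu(y')=(\nabla\rho(y'),-1)$, define
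\[
\Phi(y)=(y',\rho(y'))-(y_N-\kappa y_N^2)\,\nu(y') .
\]
This is the chart of \cite{BCN}, with $y_N$ replaced by $y_N-\kappa y_N^2$. We have $\Phi(y)=y+Z(y)+O(|y|^3)$, where
\begin{equation}\label{Z}
Z^j(y)=-2\kappa_jy_jy_N\quad(j<N),\qquad Z^N(y)=\sum_{j<N}\kappa_jy_j^2-\kappa y_N^2 .
\end{equation}
Fix $r_0\in(0,1)$ such that $\Phi$ is a diffeomorphism near $\overline{B_{r_0}}$ and $\Phi(B_{r_0}^+)=\Omega\cap\Phi(B_{r_0})$. Let $\mu=\det D\Phi>0$. For $v\in H^m(\RP)$ vanishing outside $B_{r_0/2}$, set
\[
Tv=\big(\mu^{-1/2^*}v\big)\circ\Phi^{-1},\qquad\cR(v)=\int|y|^2h_v\,dy,
\]
and extend $Tv$ by zero to $\Omega$. Then $Tv\in H^m(\Omega)$. Since $|y|^{2+2j-2m}\ge1$ in $B_1$ for $j<m$, we have
\begin{equation}\label{T}
\|Tv\|_{L^{2^*}(\Omega)}=\|v\|_{2^*},\qquad\|Tv\|^2_{H^{m-1}(\Omega)}\le C\cR(v).
\end{equation}

The following lemma is the heart of the paper. It assumes neither an equation nor any symmetry for $v$.

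\begin{lemma}\label{curv}
Assume $\kappa\ge0$. There is a constant $C$ with the following property. For every $v\in H^m(\RP)$ vanishing outside $B_{r_0/2}$, there is a permutation $O$ of the coordinates $y_1,\dots,y_{N-1}$ such that
\[
\int_\Omega|D^mT(v\circ O)|^2dx\le\int|D^mv|^2dy-m(N-m-1)\,\kappa\int_{\partial\RP}|D^{m-1}v|^2dy'+C\cR(v).
\]
\end{lemma}

\begin{proof}
\emph{Step one: Expansion in the chart.} We have $\int_\Omega|D^mTv|^2dx=\int|Lv|^2dy$, where
\[
Lv=\mu^{1/2}\,(D^mTv)\circ\Phi=\sum_{|\beta|\le m}a_\beta(y)\,\partial^\beta v
\]
has smooth tensor-valued coefficients. Let $T^t$ and $L^t$ be defined in the same way from the map $\Phi_t(y)=t^{-1}\Phi(ty)$. By scaling,
\[
L^t=\sum_{|\beta|\le m}t^{m-|\beta|}a_\beta(ty)\,\partial^\beta .
\]
The maps $\Phi_t$ depend smoothly on $t$ up to $t=0$, with $\Phi_0={\rm id}$ and $\partial_t\Phi_t|_{t=0}=Z$. Hence $L^0=D^m$. The operator $L_Z=\partial_tL^t|_{t=0}$ consists of the linear parts of the $a_\beta$ with $|\beta|=m$, and of the values $a_\beta(0)$ with $|\beta|=m-1$. Taylor's formula gives, in $B^+_{r_0}$,
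\begin{equation}\label{taylor}
\begin{aligned}
|L_Zv|&\le C\big(|y||D^mv|+|D^{m-1}v|\big)\le C|y|\,h_v^{1/2},\\
|Lv-D^mv-L_Zv|&\le C\Big(|y|^2|D^mv|+|y||D^{m-1}v|+\sum_{j\le m-2}|D^jv|\Big)\le C|y|^2h_v^{1/2}.
\end{aligned}
\end{equation}
Consequently
\begin{equation}\label{exp}
\int_\Omega|D^mTv|^2dx=\int|D^mv|^2dy+\Lambda(Z,v)+O(\cR(v)),\qquad\Lambda(Z,v)=2\int D^mv\cdot L_Zv\,dy .
\end{equation}
For smooth $v$ we have $\partial_tT^tv|_{t=0}=-Z\cdot\nabla v-\frac1{2^*}v\dv Z$. Therefore
\begin{equation}\label{LZ}
L_Zv=\tfrac12(\dv Z)D^mv-\big[D^m(Z\cdot\nabla v)-Z\cdot\nabla D^mv\big]-\tfrac1{2^*}D^m(v\dv Z).
\end{equation}
We use \eqref{LZ} to define $L_Z$ and $\Lambda(Z,v)$ for every quadratic vector field $Z$. Both are linear in $Z$.

\emph{Step two: Averaging.} Let $O$ be one of the $N-1$ cyclic permutations of $y_1,\dots,y_{N-1}$. Formula \eqref{LZ} is equivariant under orthogonal maps, so
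\[
\Lambda(Z,v\circ O)=\Lambda(Z^O,v),\qquad Z^O(y)=OZ(O^{-1}y).
\]
The field $Z^O$ is given by \eqref{Z} with the $\kappa_j$ cyclically permuted. The average of these $N-1$ fields is $\kappa Z_0$, where
\[
Z_0(y)=(-2y_Ny',\,|y'|^2-y_N^2)=|y|^2e_N-2y_Ny .
\]
Hence $\Lambda(Z,v\circ O)\le\kappa\Lambda(Z_0,v)$ for at least one $O$. The other terms on the right of \eqref{exp} are the same, or obey the same bound, for $v\circ O$ as for $v$. It remains to compute $\Lambda(Z_0,v)$, and by density we may take $v$ smooth.

\emph{Step three: The conformal field.} We have
\begin{gather*}
\dv Z_0=-2Ny_N,\qquad\partial_iZ_0^k+\partial_kZ_0^i=-4y_N\delta_{ik},\\
\partial_i\partial_jZ_0^k=2(\delta_{ij}\delta_{kN}-\delta_{iN}\delta_{jk}-\delta_{jN}\delta_{ik}).
\end{gather*}
Let $m\ge2$ and $w=D^{m-2}v$, so that $|\nabla w|^2=|D^{m-1}v|^2$. In the bracket of \eqref{LZ}, the Leibniz rule produces $m$ terms with one derivative on $Z_0$ and $\binom m2$ terms with two. Contracting with the symmetric tensor $D^mv$, we find
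\begin{align*}
D^mv\cdot\big[D^m(Z_0\cdot\nabla v)-Z_0\cdot\nabla D^mv\big]
&=m\sum_{i,k}\partial_iZ_0^k\;\partial_iD^{m-1}v\cdot\partial_kD^{m-1}v\\
&\qquad+\binom m2\sum_{i,j,k}\partial_i\partial_jZ_0^k\;\partial_i\partial_jw\cdot\partial_kw\\
&=-2my_N|D^mv|^2+m(m-1)\big(\Delta w\cdot\partial_Nw-\partial_N|\nabla w|^2\big).
\end{align*}
Moreover, $\frac1{2^*}\dv Z_0=-(N-2m)y_N$, and
\[
D^mv\cdot D^m(y_Nv)=y_N|D^mv|^2+\tfrac m2\,\partial_N|\nabla w|^2 .
\]
We insert these formulas in \eqref{LZ}. The coefficient of $y_N|D^mv|^2$ in $D^mv\cdot L_{Z_0}v$ is $-N+2m+(N-2m)=0$, and we are left with
\[
2D^mv\cdot L_{Z_0}v=m(N-2)\,\partial_N|\nabla w|^2-2m(m-1)\,\Delta w\cdot\partial_Nw .
\]
The last term is a divergence, by Rellich's identity
\[
2\Delta w\cdot\partial_Nw=\partial_N\big(|\partial_Nw|^2-|\nabla'w|^2\big)+2\dv'(\partial_Nw\cdot\nabla'w).
\]
Integrating over $\RP$, we arrive at
\begin{equation}\label{key}
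\Lambda(Z_0,v)=-m\int_{\partial\RP}\Big[(N-m-1)\,|\partial_ND^{m-2}v|^2+(N+m-3)\,|\nabla'D^{m-2}v|^2\Big]dy' .
\end{equation}
For $m=1$ the terms with two derivatives on $Z_0$ are absent, and the same computation gives $\Lambda(Z_0,v)=-(N-2)\int_{\partial\RP}v^2dy'$. In all cases
\[
\Lambda(Z_0,v)\le-m(N-m-1)\int_{\partial\RP}|D^{m-1}v|^2dy',
\]
and the lemma follows.
\end{proof}

We now apply Lemma \ref{curv} to the half-space minimizer.

\begin{lemma}\label{test}
For small $\eps>0$ there are $\psi_\eps\in H^m(\Omega)$ and positive numbers $\theta_\eps,\sigma_\eps$ such that, as $\eps\to0$,
\begin{equation}\label{orders}
\liminf\theta_\eps/\eps>0,\qquad\sigma_\eps=O(\eps),\qquad\sigma_\eps=o(\theta_\eps),
\end{equation}
and
\begin{gather}
\|D^m\psi_\eps\|^2_{L^2(\Omega)}\le S_+-\theta_\eps+C\sigma_\eps,\qquad1-C\sigma_\eps\le\int_\Omega|\psi_\eps|^{2^*}dx\le1,\label{est1}\\
\|\psi_\eps\|^2_{H^{m-1}(\Omega)}+\eps^\gamma\|\psi_\eps\|_{L^2(\Omega)}\le C\sigma_\eps,\qquad\int_\Omega|\psi_\eps|^{2^*-1}dx\le C\eps^\gamma .\label{est2}
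\end{gather}
\end{lemma}

\begin{proof}
\emph{Step one: The test functions.} Choose a point of $\partial\Omega$ at maximal distance from a fixed point of $\Omega$. There all the $\kappa_j$ are positive, so $\kappa>0$. Set
\[
R=\frac{r_0}{4\eps},\qquad V=\eta_RU,\qquad v(y)=\eps^{-\gamma}V(y/\eps),\qquad\psi_\eps=T(v\circ O),
\]
where $O$ is given by Lemma \ref{curv}. Define
\begin{gather*}
I_\eps=\int_{\partial\RP\cap B_R}|D^{m-1}U|^2dy',\qquad\theta_\eps=m(N-m-1)\,\kappa\,\eps I_\eps,\\
\omega_\eps=\eps^2\int_0^{2R}t\,e_U(t)\,dt,\qquad\sigma_\eps=\omega_\eps+(\eps\omega_\eps)^{1/2}.
\end{gather*}

\emph{Step two: The estimates.} Since $e_U$ is nonincreasing and $\eps R$ is constant, $e_U(R)\le e_U(R/2)\le C\omega_\eps$. By \eqref{cut},
\[
\int|D^mv|^2dy\le S_++Ce_U(R)\le S_++C\omega_\eps,\qquad1\ge\int|v|^{2^*}dy\ge1-Ce_U(R/2)^{2^*/2}\ge1-C\omega_\eps .
\]
By scaling, \eqref{cut} and Fubini's theorem,
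\[
\cR(v)=\eps^2\int|y|^2h_V\,dy\le C\eps^2\int_{B^+_{2R}}|y|^2h_U\,dy\le C\omega_\eps .
\]
Also, since $V=U$ in $B_R^+$,
\[
\int_{\partial\RP}|D^{m-1}v|^2dy'=\eps\int_{\partial\RP}|D^{m-1}V|^2dy'\ge\eps I_\eps .
\]
Lemma \ref{curv} and \eqref{T} now give \eqref{est1} and $\|\psi_\eps\|^2_{H^{m-1}(\Omega)}\le C\omega_\eps$. As $\gamma\ge1/2$, the first part of \eqref{est2} follows. The second part holds because $\int|v|^{2^*-1}\le\eps^\gamma\int|U|^{2^*-1}$, and the last integral is finite by Lemma \ref{decay}.

\emph{Step three: The gain dominates the errors.} As $\eps\to0$, $I_\eps$ increases to $I$, which is positive by Lemma \ref{trace}. So $\liminf\theta_\eps/\eps>0$. By Lemma \ref{decay}, $t\,e_U(t)$ is bounded. Hence $\omega_\eps=O(\eps)$ and $\sigma_\eps=O(\eps)$.

If $I=\infty$, then $\theta_\eps/\eps\to\infty$. If $I<\infty$, then $t\,e_U(t)\to0$ as $t\to\infty$ by Lemma \ref{trace}, so that $\omega_\eps=o(\eps)$ and $\sigma_\eps=o(\eps)$. In both cases $\sigma_\eps=o(\theta_\eps)$.
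\end{proof}

\begin{proof}[Proof of Theorem \ref{thm1}]
By Lemma \ref{test}, for small $\eps$,
\[
J(\psi_\eps)-S_+\|\psi_\eps\|^2_{L^{2^*}(\Omega)}\le-\theta_\eps+C\sigma_\eps<0 .
\]
Thus $\Sigma(\Omega)<S_+$, and Lemma \ref{compact} gives compactness and a minimizer. The quotient of a nonzero constant is $\alpha_0|\Omega|^{2m/N}$. This exceeds $\Sigma(\Omega)$ when $\alpha_0\ge S_+|\Omega|^{-2m/N}$.
\end{proof}

\section{A Sobolev inequality of order $m$}\label{s5}

\begin{proof}[Proof of Lemma \ref{cherrier}]
\emph{Step one: A local inequality.} Fix $\tau>0$. We claim that every point of $\overline\Omega$ has a neighborhood $\mathcal O$ in $\R^N$ such that
\begin{equation}\label{loc}
S_+^{1/2}\|w\|_{L^{2^*}(\Omega)}\le(1+\tau)\|D^mw\|_{L^2(\Omega)}+C\|w\|_{H^{m-1}(\Omega)}
\end{equation}
for all $w\in H^m(\Omega)$ vanishing outside $\mathcal O$. At an interior point this follows from \eqref{Sob}, since $S_+\le S$.

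At a boundary point we use the chart of Section \ref{s4}. Its construction and the bounds \eqref{taylor} do not depend on the sign of $\kappa$. Let $\mathcal O=\Phi(B_t)$ with $t<r_0/2$, and write $w=Tv$. By \eqref{taylor},
\[
\|D^mv\|_2\le\|Lv\|_2+Ct\|D^mv\|_2+C\|v\|_{H^{m-1}(\RP)} .
\]
Here $\|Lv\|_2=\|D^mw\|_{L^2(\Omega)}$ and $\|v\|_{H^{m-1}(\RP)}\le C\|w\|_{H^{m-1}(\Omega)}$. Moreover, $S_+^{1/2}\|w\|_{L^{2^*}(\Omega)}\le\|D^mv\|_2$ by \eqref{T}. So \eqref{loc} holds if $t$ is small.

\emph{Step two: Patching.} Cover $\overline\Omega$ by finitely many such neighborhoods. Choose smooth functions $\zeta_i$ supported in them, with $\sum_i\zeta_i^2=1$ on $\overline\Omega$. For $u\in H^m(\Omega)$, with all norms taken on $\Omega$,
\[
\|u\|^2_{2^*}=\Big\|\sum_i\zeta_i^2u^2\Big\|_{2^*/2}\le\sum_i\|\zeta_iu\|^2_{2^*},\qquad\|D^m(\zeta_iu)\|_2\le\|\zeta_iD^mu\|_2+C\|u\|_{H^{m-1}} .
\]
We apply \eqref{loc} to each $\zeta_iu$, square, and use Young's inequality. This gives
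\[
S_+\|u\|^2_{2^*}\le(1+\tau)^3\|D^mu\|_2^2+C(\tau)\|u\|^2_{H^{m-1}},
\]
which is \eqref{ch} when $\tau$ is small enough.
\end{proof}

\section{Minimizers for the Sobolev--Poincar\'e inequalities}\label{s6}

Since $\cP$ has finite dimension, $\Pi$ extends to a bounded operator from $L^1(\Omega)$ to $L^\infty(\Omega)$. In this section all norms are taken on $\Omega$.

\begin{proof}[Proof of Theorem \ref{thm2}]
\emph{Step one: The constant $\Sigma_1(\Omega)$.} By convexity, \eqref{est1} and \eqref{est2},
\[
\|\psi_\eps-\Pi\psi_\eps\|_{2^*}^{2^*}\ge\|\psi_\eps\|_{2^*}^{2^*}-2^*\|\Pi\psi_\eps\|_\infty\int_\Omega|\psi_\eps|^{2^*-1}dx\ge1-C\sigma_\eps-C\eps^\gamma\|\psi_\eps\|_2\ge1-C\sigma_\eps .
\]
Together with \eqref{orders} and \eqref{est1}, this yields $\Sigma_1(\Omega)<S_+$. By Lemma \ref{compact} the infimum is attained.

\emph{Step two: The constant $\Sigma_2(\Omega)$.} Let $N\ge2m+2$, so that $\gamma\ge1$. Put $F=|\psi_\eps|^{2^*-2}\psi_\eps$. By \eqref{est2}, $\|\Pi F\|_\infty\le C\eps^\gamma$. As $F-\Pi F$ is orthogonal to $\cP$, we have for every $P\in\cP$
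\[
\|\psi_\eps-P\|_{2^*}\|F-\Pi F\|_q\ge\int_\Omega\psi_\eps(F-\Pi F)\,dx\ge1-C\sigma_\eps .
\]
Since $1<q<2$, the inequality $|a+b|^q\le|a|^q+q|a|^{q-1}|b|+C|b|^q$ holds for all real $a,b$. Also $|F|^{q-1}=|\psi_\eps|$. Therefore
\[
\|F-\Pi F\|_q^q\le1+C\eps^\gamma\|\psi_\eps\|_1+C\eps^{\gamma q}\le1+C\sigma_\eps+C\eps^{\gamma q}.
\]
Because $\gamma q>1$, we have $\eps^{\gamma q}=o(\theta_\eps)$. Hence $\min_P\|\psi_\eps-P\|_{2^*}\ge1-o(\theta_\eps)$, and \eqref{est1} gives $\Sigma_2(\Omega)<S_+$. By Lemma \ref{compact} the infimum is attained.

\emph{Step three: The equation.} Let $u$ attain $\Sigma_2(\Omega)$. After subtracting a polynomial and normalizing, $\|u\|_{2^*}=\min_P\|u-P\|_{2^*}=1$. Then $F_0=|u|^{2^*-2}u$ is orthogonal to $\cP$, and $\|F_0\|_q=1$. For $\phi\in H^m(\Omega)$ and $t\in\R$, H\"older's inequality gives
\[
\|D^m(u+t\phi)\|_2^2\ge\Sigma_2(\Omega)\min_{P\in\cP}\|u+t\phi-P\|^2_{2^*}\ge\Sigma_2(\Omega)\Big(1+t\int_\Omega F_0\phi\,dx\Big)^2,
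\]
with equality at $t=0$. Differentiating at $t=0$, we obtain
\[
\int_\Omega D^mu\cdot D^m\phi\,dx=\Sigma_2(\Omega)\int_\Omega|u|^{2^*-2}u\,\phi\,dx\qquad\text{for all }\phi\in H^m(\Omega).
\]
Since $\Sigma_2(\Omega)>0$, the function $\Sigma_2(\Omega)^{1/(2^*-2)}u$ is the required solution.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AM} Adimurthi and G. Mancini, The Neumann problem for elliptic equations with critical nonlinearity, in \emph{Nonlinear Analysis}, Scuola Norm. Sup., Pisa, 1991, 9--25.

\bibitem{Au} T. Aubin, Probl\`emes isop\'erim\'etriques et espaces de Sobolev, \emph{J. Differential Geom.} 11 (1976), 573--598.

\bibitem{BG} E. Berchio and F. Gazzola, Best constants and minimizers for embeddings of second order Sobolev spaces, \emph{J. Math. Anal. Appl.} 320 (2006), 718--735.

\bibitem{BCN} D. Bonheure, H. Cheikh Ali and R. Nascimento, A Paneitz--Branson type equation with Neumann boundary conditions, \emph{Adv. Calc. Var.} 14 (2021), 499--519.

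\bibitem{BL} H. Brezis and E. Lieb, A relation between pointwise convergence of functions and convergence of functionals, \emph{Proc. Amer. Math. Soc.} 88 (1983), 486--490.

\bibitem{BN} H. Brezis and L. Nirenberg, Positive solutions of nonlinear elliptic equations involving critical Sobolev exponents, \emph{Comm. Pure Appl. Math.} 36 (1983), 437--477.

\bibitem{Ch} P. Cherrier, Meilleures constantes dans des in\'egalit\'es relatives aux espaces de Sobolev, \emph{Bull. Sci. Math.} 108 (1984), 225--262.

\bibitem{CK} M. Comte and M. C. Knaap, Existence of solutions of elliptic equations involving critical Sobolev exponents with Neumann boundary condition in general domains, \emph{Differential Integral Equations} 4 (1991), 1133--1146.

\bibitem{DDPV} A. DelaTorre, S. Dipierro, A. Pistoia and E. Valdinoci, A fractional critical problem in the halfspace with Neumann conditions, arXiv:2608.12890.

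\bibitem{DN} A. V. Demyanov and A. I. Nazarov, On the existence of an extremal function in Sobolev embedding theorems with limit exponent, \emph{St. Petersburg Math. J.} 17 (2006), 773--796.

\bibitem{Es} J. F. Escobar, The Yamabe problem on manifolds with boundary, \emph{J. Differential Geom.} 35 (1992), 21--84.

\bibitem{FJX} R. L. Frank, T. Jin and J. Xiong, Minimizers for the fractional Sobolev inequality on domains, arXiv:1707.00131.

\bibitem{GGS} F. Gazzola, H.-C. Grunau and G. Sweers, Optimal Sobolev and Hardy--Rellich constants under Navier boundary conditions, \emph{Ann. Mat. Pura Appl.} 189 (2010), 475--486.

\bibitem{GR} N. Ghoussoub and F. Robert, The effect of curvature on the best constant in the Hardy--Sobolev inequalities, \emph{Geom. Funct. Anal.} 16 (2006), 1201--1245.

\bibitem{GW} P. Gir\~ao and T. Weth, The shape of extremal functions for Poincar\'e--Sobolev-type inequalities in a ball, \emph{J. Funct. Anal.} 237 (2006), 194--223.

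\bibitem{Li} E. H. Lieb, Sharp constants in the Hardy--Littlewood--Sobolev and related inequalities, \emph{Ann. of Math.} 118 (1983), 349--374.

\bibitem{MN} R. Musina and A. I. Nazarov, Sobolev inequalities for Neumann Laplacians on half spaces, arXiv:1708.01567.

\bibitem{NKP} A. I. Nazarov, N. G. Kuznetsov and S. V. Poborchi, V. A. Steklov and the problem of sharp (exact) constants in inequalities of mathematical physics, arXiv:1307.8025.

\bibitem{PST} A. Pistoia, D. Schiera and H. Tavares, Existence of solutions on the critical hyperbola for a pure Lane--Emden system with Neumann boundary conditions, arXiv:2211.04839.

\bibitem{So} S. Solimini, A note on compactness-type properties with respect to Lorentz norms of bounded subsets of a Sobolev space, \emph{Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire} 12 (1995), 319--337.

\bibitem{Ta} G. Talenti, Best constant in Sobolev inequality, \emph{Ann. Mat. Pura Appl.} 110 (1976), 353--372.

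\bibitem{vdV} R. C. A. M. van der Vorst, Best constant for the embedding of the space $H^2\cap H^1_0(\Omega)$ into $L^{2N/(N-4)}(\Omega)$, \emph{Differential Integral Equations} 6 (1993), 259--276.

\bibitem{Wa} X.-J. Wang, Neumann problems of semilinear elliptic equations involving critical Sobolev exponents, \emph{J. Differential Equations} 93 (1991), 283--310.

\end{thebibliography}

\end{document}
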